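# Exact Phase Locking by Disorder of Arbitrary Strength in Superfluid Fermi–Bose Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a lattice Fermi superfluid coupled to a molecular condensate by a real, sign-symmetric random pair field. In the fully self-consistent Bogoliubov–de Gennes theory we prove that the mean order parameter is exactly perpendicular to the field, in every dimension and at every disorder strength. For independent couplings whose support contains an interval around zero, it is nonzero at all positive temperatures below the clean critical one. For weak disorder in three dimensions, the phase fluctuations vanish with the disorder. For the exact many-body Hamiltonian we prove that the phases $\pm\pi/2$ are strictly preferred, with an explicit bound valid at every attraction, temperature and disorder strength.

---

A Fermi superfluid that exchanges pairs with a large molecular condensate feels that condensate as an external pair field. Niederberger, Wehr, Lewenstein and Sacha [1] predicted that a real pair field $\Gamma$ of random sign pins the relative phase at $\pm\pi/2$. Their argument assumes that $|\Gamma|$ is much smaller than the gap, that the modulus of the gap is unchanged, and that its phase stays near a constant. It omits the Hartree term, and is supported by numerical solutions for one coupling profile.

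The prediction is an instance of random-field-induced order [2,3]. For the classical $XY$ model in weak fields and at low temperature, this order was proved by Crawford in three dimensions [4] and by Crawford and Ruszel in two [5]. Yuan [6] reached arbitrary disorder strength in a classical bilayer with all-to-all couplings. In dimensions $d\le2$, the rounding theorem of Ref. [7] excludes order parallel to independent random fields. For fermions without a pair field, Bach, Lieb and Solovej [8] proved that the mean-field state of the attractive Hubbard model is unique up to gauge transformations. We know of no proof of the prediction of Ref. [1], even in mean-field theory.

The purpose of this letter is to prove that prediction and to remove its smallness assumption. Theorem 1 gives exact locking at any disorder strength for global minimizers, with the Hartree term and arbitrary spatial variation of the gap. Theorem 2 derives the small-fluctuation picture that was assumed in Ref. [1]. Theorem 3 dispenses with the mean-field approximation.

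We regularize the contact interaction on the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L\ge4$ even, $n=L^d$ sites and adjacency matrix $A$:

$$
H=-\sum_{x,y,\alpha}(A_{xy}+\mu\delta_{xy})c^\dagger_{x\alpha}c_{y\alpha}-g\sum_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12)-\sum_x(F_xb_x^\dagger+\bar F_xb_x).\tag{1}
$$

Here $b_x=c_{x\downarrow}c_{x\uparrow}$ and $F_x=\Gamma_x+a$, where $a\in\mathbb C$ is a uniform probe. The field $\Gamma$ is the restriction to $[0,L)^d$ of a bounded, real, stationary and ergodic field on $\mathbb Z^d$. We call it *symmetric* if $\Gamma$ and $-\Gamma$ have the same law. We write $\mathrm{av}$ for the average over $\Lambda$, set $\epsilon_x=(-1)^{x_1+\dots+x_d}$, and take $k_B=1$ and $T>0$.

For $g>0$, the Bogoliubov–de Gennes (BdG) equations $\Delta_x=g\langle b_x\rangle$ and $W_x=-g\langle n_{x\alpha}-\frac12\rangle$ describe the critical points of

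$$
\Omega=\frac1g\sum_x(|\Delta_x|^2+W_x^2)-T\,\mathrm{Tr}\ln 2\cosh\frac{\mathcal H}{2T},\qquad
\mathcal H=\begin{pmatrix}-A-\mu+W&\Delta+F\\ \bar\Delta+\bar F&A+\mu-W\end{pmatrix}.
$$

By $T<T_c$ we mean that for $F=0$ they have a uniform solution with $|\Delta|=\Delta_0>0$.

**Theorem 1.** *Let $d\ge1$, $g>0$, $\mu\ne0$ and $a=0$. Let $\Gamma$ be symmetric and not a multiple of $\epsilon$. Then the following hold almost surely.*

*(a) For large $L$, the minimizer of $\Omega$ is unique up to $\Delta\to\bar\Delta$. Either $\mathrm{Im}\,\Delta$ vanishes identically, or it has the same strict sign at all sites.*

*(b) There is a nonrandom $\Delta_\perp\ge0$ such that the minimizer with $\mathrm{Im}\,\Delta\ge0$ satisfies $\mathrm{av}\,\Delta\to i\Delta_\perp$ as $L\to\infty$.*

*(c) If $T<T_c$ and the $\Gamma_x$ are independent, with a support containing an interval around zero, then $\Delta_\perp>0$.*

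We first put $\Omega$ in pseudospin form [9]. Define

$$
q_x=(X_x,Y_x,Z_x),\quad X+iY=\Delta+F,\quad Z=\epsilon(\mu-W),\qquad f_x=(\mathrm{Re}\,F_x,\mathrm{Im}\,F_x,\epsilon_x\mu).
$$

Conjugation by $\mathrm{diag}(1,\epsilon)$ and then by the Pauli matrix $\sigma_1$ turns $\mathcal H$ into $H_q=-A+\epsilon\,q\cdot\sigma$. Thus

$$
\Omega(q)=\frac1g\sum_x|q_x-f_x|^2-\Pi(q),\qquad \Pi(q)=T\,\mathrm{Tr}\ln2\cosh\frac{H_q}{2T}.
$$

The function $\Pi$ is convex and invariant under global $O(3)$ transformations of $q$. The gap equation reads

$$
q_x=f_x+\frac g2\nabla_x\Pi,\qquad \nabla_x\Pi=\frac{\epsilon_x}2\,\mathrm{tr}\Big[\sigma\Big(\tanh\frac{H_q}{2T}\Big)_{xx}\Big].\tag{2}
$$

Since $|\nabla_x\Pi|\le1$, all solutions with $|a|\le1$ obey $|q_x|\le M$ for a fixed $M$. Until Theorem 3, positive constants $c,C$ may depend on $d,g,\mu,T,M$, but not on $L$ or $a$. Operators are measured in the Hilbert–Schmidt norm unless stated otherwise.

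For a Matsubara frequency $\omega\in\pi T(2\mathbb Z+1)$, put

$$
N=\epsilon(H_q-i\omega)=q\cdot\sigma+S,\qquad S=-\epsilon(A+i\omega)=-S^\dagger,\qquad R=N^{-1}.
$$

Up to a constant, $\Pi=T\sum_\omega\ln|\det(N/\omega)|$. From $\sigma_jN^\dagger+N\sigma_j=2q^j$ we get $R\sigma_j+\sigma_jR^\dagger=2Rq^jR^\dagger$. Taking diagonal blocks gives

$$
\nabla_x\Pi=\sum_yK_{xy}q_y,\qquad K_{xy}=T\sum_\omega\|R_{xy}\|^2\ge0.\tag{3}
$$

The kernel $K$ is symmetric, as one sees by exchanging $\omega$ and $-\omega$. For nearest neighbours, $\|R_{xy}\|=\sqrt2\,\omega^{-2}+O(|\omega|^{-3})$, so $K_{xy}\ge c$. Hence any solution with $\mathrm{Im}\,a\ge0$ and $Y>0$ obeys

$$
c\le Y_x/Y_y\le C\qquad\text{for nearest neighbours } x,y.\tag{4}
$$

The next identity is a nonlinear ground-state representation. It shows that every solution with $Y>0$ is a global minimizer. Rens [10] has a statement of this kind for the Eliashberg equations.

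**Lemma 1.** *Let $q$ solve (2) with $a=i\lambda$, $0\le\lambda\le1$, and let $Y>0$. For any $q'$, put $v=q'-q$, $U_\omega=Y^{1/2}N^{-1}N'Y^{-1/2}$ and $Q_\omega=U_\omega U_\omega^\dagger$, where $N'$ is built from $q'$. Then*

$$
\Omega(q')-\Omega(q)=\frac\lambda g\sum_x\frac{|v_x|^2}{Y_x}+\frac T2\sum_\omega\mathrm{Tr}(Q_\omega-1-\ln Q_\omega).\tag{5}
$$

*If $|q'|\le M$, then $\Omega(q')-\Omega(q)\ge c\,\mathcal D(q',q)$, where*

$$
\mathcal D(q',q)=\sum_x(|q'_x|^2-|q_x|^2)^2+\sum_{\langle xy\rangle}Y_xY_y\Big|\frac{v_x}{Y_x}-\frac{v_y}{Y_y}\Big|^2 .
$$

*Proof.* We have $U_\omega=1+Y^{1/2}R\,(v\cdot\sigma)\,Y^{-1/2}$. Therefore

$$
\frac T2\sum_\omega\mathrm{Tr}(Q_\omega-1)=v\cdot\nabla\Pi(q)+\frac12\sum_{x,y}K_{xy}\frac{Y_x}{Y_y}|v_y|^2 .
$$

By (2) and (3), the right side equals

$$
\frac2g\sum_xv_x\cdot(q_x-f_x)+\frac1g\sum_x\Big(1-\frac\lambda{Y_x}\Big)|v_x|^2 .
$$

Also $\frac T2\sum_\omega\mathrm{Tr}\ln Q_\omega=\Pi(q')-\Pi(q)$. Subtraction gives (5).

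Now put $\tilde N=Y^{1/2}NY^{-1/2}$, and likewise $\tilde N'$. Direct multiplication yields

$$
\tilde N(Q_\omega-1)\tilde N^\dagger=\tilde N'\tilde N'^\dagger-\tilde N\tilde N^\dagger=|q'|^2-|q|^2-Y^{1/2}\epsilon\,[A,\,v\cdot\sigma/Y]\,Y^{1/2}.
$$

The squared norm of the right side is at least $\mathcal D$. By (4), both $\tilde N$ and $\tilde N'$ equal $-i\omega\epsilon+O(1)$ in operator norm. For one sufficiently large fixed $\omega$ we thus have $Q_\omega\le C$, and

$$
\mathrm{Tr}(Q_\omega-1-\ln Q_\omega)\ge c\|Q_\omega-1\|^2\ge c'\mathcal D .
$$

All other terms in (5) are nonnegative. ∎

**Lemma 2.** *Let $q,q'$ be bounded solutions of (2), on $\Lambda$ or on $\mathbb Z^d$, with $a=0$ and $\mu\neq0$. Suppose that $\Gamma$ differs at two sites of equal parity. If $|q'_x|=|q_x|$ and $q'_x-q_x=u_xw$ for all $x$, with $u_x>0$ and a constant vector $w$, then $q'=(X,\pm Y,Z)$.*

*Proof.* If $w\ne0$, the hypotheses say that $q'$ is the reflection of $q$ in the plane $w^\perp$. Since $\nabla\Pi$ is $O(3)$ covariant, (2) shows that this reflection fixes $f$. So $w_1\Gamma_x+w_3\epsilon_x\mu=0$ for all $x$, which forces $w_1=w_3=0$. ∎

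*Proof of Theorem 1(a).* By ergodicity, a centred field that is not a multiple of $\epsilon$ almost surely differs at two sites of equal parity.

For $a=i\lambda$ with $0<\lambda\le1$, the map $q\mapsto f+\frac g2Kq$ preserves the compact convex set $\{|q_x-f_x|\le g/2,\ Y_x\ge\lambda\}$. Brouwer's theorem gives a solution $q^\lambda$, and by (5) it is the unique minimizer.

Let $q'$ be any minimizer for another probe $a$. On bounded fields the two functionals differ by at most $C(\lambda+|a|)n$. Lemma 1 therefore gives

$$
\mathcal D(q',q^\lambda)\le C(\lambda+|a|)\,n.\tag{6}
$$

Take $a=0$. Choose a sequence $\lambda\to0$ along which $q^\lambda\to q$ and $Y^\lambda/Y^\lambda_0\to u$. Then $q$ is a minimizer, $u>0$ by (4), and $Y=Y_0u$. By (6), every minimizer $q'$ satisfies the hypotheses of Lemma 2. ∎

*Proof of Theorem 1(b).* We first show that almost surely

$$
\lim_{\lambda\downarrow0,\ a\to0}\ \limsup_{L\to\infty}\ \mathrm{av}\Big(|X'-X^\lambda|+\big||Y'|-Y^\lambda\big|\Big)=0.\tag{7}
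$$

Fix $\delta,r>0$. Call $x$ regular if, within distance $r$ of $x$, there are two sites of equal parity at which $\Gamma$ differs by at least $1/r$. We claim that there is an $\ell$ such that the summand in (7) is at most $\delta$ at a regular $x$ whenever

- $\lambda,|a|\le1/\ell$ and $L\ge4\ell$;
- the terms of $\mathcal D(q',q^\lambda)$ within distance $\ell$ of $x$ add up to at most $1/\ell$.

Otherwise, take counterexamples with $\ell\to\infty$ and centre them at $x$; this at most changes the sign of $\epsilon$. Along a subsequence, $\Gamma$, $q'$, $q^\lambda$ and $Y^\lambda/Y^\lambda_x$ converge pointwise on $\mathbb Z^d$, and the last limit is positive by (4). Equation (2) passes to the limit, by polynomial approximation of $\tanh$. Lemma 2 then says that the summand tends to zero, a contradiction.

By (6), the second condition fails on a fraction of sites that is at most $C\ell^{d+1}(\lambda+|a|)$. By ergodicity, the limiting fraction of irregular sites tends to zero as $r\to\infty$. This proves (7).

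Next let $P_L(a)=-n^{-1}\min\Omega$. In the variables $(\Delta,W)$ this is a maximum of convex functions of $a$, and $\frac2g\,\mathrm{av}\,\Delta$ is a subgradient. Deleting a bond changes $\Pi$ by a bounded amount. Cutting $\Lambda$ into large cubes and using the ergodic theorem shows that $P_L$ converges almost surely to a nonrandom convex function $P$. The symmetry of $\Gamma$ gives $P(-\bar a)=P(a)$.

It follows that the limit points of $\mathrm{av}\,\mathrm{Re}\,\Delta$ are nonnegative at $a=\lambda$ and nonpositive at $a=-\lambda$. By (7), the limit points at $a=\lambda$, $a=0$ and $a=-\lambda$ differ by an amount that vanishes with $\lambda$. Hence $\mathrm{av}\,\mathrm{Re}\,\Delta\to0$ at $a=0$.

The limit points of $\frac2g(\mathrm{av}\,Y^\lambda-\lambda)$ lie between the one-sided derivatives of $\lambda\mapsto P(i\lambda)$. So (7) also gives, at $a=0$,

$$
\mathrm{av}\,|Y'|\to\Delta_\perp:=\frac g2\,\partial_\lambda P(i\lambda)\big|_{\lambda=0+}.
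$$

Part (a) completes the proof. ∎

The checkerboard field must be excluded. For $\Gamma=\gamma\epsilon$ we have $f=\epsilon(\gamma,0,\mu)$, which is a rotation of the clean problem with chemical potential $(\mu^2+\gamma^2)^{1/2}$. When that problem is superfluid, the minimizers contain a circle, on which $\mathrm{av}\,\Delta$ traces an ellipse with axis ratio $|\mu|/(\mu^2+\gamma^2)^{1/2}$. So an oscillating coupling does not always fix the phase. At half filling, $\mu=0$, the component $Y$ is instead degenerate with a density wave.

With the mean phase known, we turn to the fluctuations. Part (c) will follow from this analysis.

**Theorem 2.** *Let $g>0$, $\mu\ne0$, $a=0$ and $T<T_c$. Let $\Gamma=\gamma\eta$, where $\eta$ is stationary, ergodic, bounded by one and not a multiple of $\epsilon$. Suppose its spectral measure $\varrho$ on $[-\pi,\pi]^d$ satisfies $\int\varrho(dk)/|k|^2<\infty$. Then, almost surely, the minimizer with $\mathrm{Im}\,\Delta\ge0$ obeys*

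$$
\lim_{\gamma\to0}\ \limsup_{L\to\infty}\ \mathrm{av}\,|\Delta-i\Delta_0|^2=0 .
$$

The spectral condition holds for centred independent couplings in $d\ge3$. In every dimension it holds for centred periodic couplings with a random offset, such as the one simulated in Ref. [1]. It implies that $\eta$ is centred, so the proof of Theorem 1(a) applies.

*Proof.* Let $q^0=(0,\Delta_0,\epsilon Z_0)$ be the clean solution. By (2) and (3), $\mu\ne0$ implies $Z_0\ne0$. For a field $q$ with $|q|\le M$, put

$$
v=q-q^0,\qquad e=|q|^2-|q^0|^2,\qquad B_0=\epsilon H_{q^0}^2\epsilon,\qquad E=\epsilon H_q^2\epsilon-B_0=e-\epsilon[A,v\cdot\sigma].
$$

Let $\chi(s)=-T\ln2\cosh(\sqrt s/2T)$, so that $\chi'(s)=-\frac T2\sum_\omega(s+\omega^2)^{-1}$. Equation (5) for the clean problem gives

$$
\Omega(q)=\text{const}+\Phi(E)-\frac2g\langle\Gamma,X\rangle,\qquad
\Phi(E)=\mathrm{Tr}[\chi(B_0+E)-\chi(B_0)-\chi'(B_0)E].\tag{8}
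$$

The Hessian of $\Phi$ at zero is

$$
\mathcal B(E,E')=\frac T2\sum_\omega\mathrm{Tr}\big[(B_0+\omega^2)^{-1}E\,(B_0+\omega^2)^{-1}E'\big],
$$

and $\mathcal B(E,E)$ is comparable to $\|E\|^2$. The map $E\mapsto\sigma_3\bar E\sigma_3$ fixes $B_0$ and reverses only the part $E_1(X)=-\epsilon[A,X]\sigma_1$ of $E$. Consequently $\mathcal B(E_1(X'),E)=\langle X',\mathcal AX\rangle$, where $\mathcal A$ is the Hessian of the clean functional in $X$. The operator $\mathcal A$ is translation invariant, and its symbol $\hat{\mathcal A}(k)$ is comparable to $|k|^2$.

For $m>0$ define the regularized linear response

$$
\xi=\frac2g(\mathcal A+m^2)^{-1}\eta,\qquad X^*=\gamma\xi,\qquad E^*=E_1(X^*).
$$

The resolvents in $\mathcal B$ decay exponentially. So the kernels of $\mathcal A$ and $(\mathcal A+m^2)^{-1}$ decay exponentially, uniformly in $L$, and converge as $L\to\infty$. Thus $|\xi|\le C_m$, and the ergodic theorem applies to $\xi$.

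The residual is $\mathcal AX^*-\frac2g\Gamma=-\gamma m^2\xi$. Uniformly over bounded $X$,

$$
|\langle m^2\xi,X\rangle|\le\delta_mn^{1/2}\|\nabla X\|+o(n),\qquad
\delta_m^2=C\int\frac{m^4\,\varrho(dk)}{(\hat{\mathcal A}(k)+m^2)^2|k|^2}.\tag{9}
$$

To see this, write $m^2\xi=(\nu-\nabla^2)j$ with $\nu>0$ and sum by parts. The limiting mean square of $\nabla j$ is at most $\delta_m^2$, and that of $\nu j$ vanishes as $\nu\to0$. Dominated convergence gives $\delta_m\to0$ as $m\to0$.

We take limits in the order $L\to\infty$, $\gamma\to0$, $m\to0$. Put $\mathcal N^2=\|E-E^*\|^2/n$, which is comparable to

$$
\mathrm{av}\big(e^2+|\nabla(X-X^*)|^2+|\nabla Y|^2+|\nabla v_3|^2\big).
$$

Expand (8) about $E^*$. Since $\chi''$ is bounded above and away from zero on the relevant interval, Klein's inequality places the remainder after the linear term between $cn\mathcal N^2$ and $Cn\mathcal N^2$. By the resolvent expansion, the linear term is

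$$
\Big\langle\mathcal AX^*-\frac2g\Gamma,\;X-X^*\Big\rangle+O(C_m\gamma^2n\mathcal N).
$$

Using (9), we find a number $\Omega^*$ independent of $q$ such that

$$
c\mathcal N^2-\theta\mathcal N-o(1)\le\frac{\Omega(q)-\Omega^*}n\le C\mathcal N^2+\theta\mathcal N+o(1),\qquad\theta=C\delta_m\gamma+C_m\gamma^2 .
$$

The trial field $(X^*,\sqrt{\Delta_0^2-X^{*2}},\epsilon Z_0)$ has $e=0$ and $\mathcal N\le C_m\gamma^2$. Therefore every $q$ with

$$
|q|\le M,\qquad\Omega(q)\le\min\Omega+\gamma^4n\tag{10}
$$

satisfies $\mathcal N\le C\delta_m\gamma+C_m\gamma^{3/2}+o(1)$.

Choose an even lattice vector $z$ with $\mathbb P(\eta_z\ne\eta_0)>0$, and write $\partial X_x=X_{x+z}-X_x$. Since $\partial e_x=(q_{x+z}+q_x)\cdot\partial v_x$, the field $(X_{x+z}+X_x)\,\partial X^*_x$ has root mean square at most $C\mathcal N$. Also $\mathrm{av}|\nabla X|^2\le C_m\gamma^2+o(1)$. Dividing by $\gamma$, we obtain

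$$
\limsup_{\gamma\to0}\ \limsup_{L\to\infty}\ \mathrm{av}\big[X^2(\partial\xi)^2\big]\le C\delta_m^2 .
$$

The spectral condition shows that, as $m\to0$, the variable $\partial\xi_0$ converges in $L^2(\mathbb P)$ to a nonzero limit. Thus $\zeta=\min(1,(\partial\xi)^2)$ has mean at least some $\zeta_0>0$ for all small $m$.

At fixed $m$, the gradient of $X$ vanishes in mean square as $\gamma\to0$. In $\mathrm{av}(X^2\zeta)$ we may therefore replace $\zeta$ by its average over a large cube, and then by its mean. This gives $\limsup_\gamma\limsup_L\mathrm{av}\,X^2\le C\delta_m^2/\zeta_0$. Letting $m\to0$ shows that $X\to0$ in mean square.

Finally, for neighbours $x,y$,

$$
Z_x^2-Z_y^2=(2\epsilon_xZ_0+v_{3,x}-v_{3,y})(v_{3,x}+v_{3,y}).
$$

The left side vanishes in mean square, because $e$, $\nabla X$ and $\nabla Y$ do. Since $\nabla v_3\to0$ and $Z_0\ne0$, we get $v_3\to0$. Then $e\to0$ gives $|Y|\to\Delta_0$. These conclusions hold uniformly over all fields satisfying (10). ∎

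*Proof of Theorem 1(c).* Let $\eta$ repeat the pattern $1,1,-1,-1$ along the first axis, with a random offset. Fix $M$ for the actual disorder. The preceding proof gives a small $\gamma$, with $\pm\gamma$ in the support of $\Gamma_0$, and a large $\ell\in4\mathbb N$ with the following property. On the torus of side $\ell$ with coupling $\gamma\eta$, condition (10) implies $\mathrm{av}|Y|\ge\Delta_0/2$.

Tile $\Lambda$ by cubes of side $\ell$, ignoring a boundary layer. By independence, a positive fraction of them have $|\Gamma-\gamma\eta|\le\gamma^5$ throughout. On such a cube the true minimizer is within $C(\ell^{d-1}+\gamma^5\ell^d)$ of minimizing the periodic problem, since otherwise replacing it there would lower $\Omega$. For small $\gamma$ and large $\ell$ this error is below $\gamma^4\ell^d$. Hence $\Delta_\perp>0$. ∎

A complex coupling $\Gamma e^{-i\varphi_\Gamma}$ with constant $\varphi_\Gamma$ is related to the real one by a gauge transformation, as noted in Ref. [1]. Theorem 1 then gives $\mathrm{av}\,\Delta\to\Delta_\perp e^{i(\pm\pi/2-\varphi_\Gamma)}$. Phase control is therefore exact whenever $\Delta_\perp>0$, however large the local fluctuations are.

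We now leave mean-field theory. Let $p_L(a)=\frac Tn\,\mathbb E\ln\mathrm{Tr}\,e^{-H/T}$ be the quenched pressure of the full Hamiltonian (1).

**Theorem 3.** *Let $g\ge0$ and $\mu\in\mathbb R$. Let $\Gamma$ be symmetric, with $|\Gamma_x|\le\gamma$ and $\Gamma_{\rm rms}^2=\mathbb E\Gamma_0^2>0$. For all $L$, $\lambda>0$ and $\varphi$,*

$$
p_L(i\lambda)-p_L(\lambda e^{i\varphi})\ge\frac{\Gamma_{\rm rms}^2\,\lambda^2\cos^2\varphi}{4\max(\lambda,\lambda_0)^3},\qquad
\lambda_0=8\gamma+\frac{CE_0\gamma^2}{\Gamma_{\rm rms}^2},\tag{11}
$$

*where $E_0=d+|\mu|+g+T$ and $C$ is an absolute constant.*

The bound is uniform in the volume and survives the limit $T\to0$.

Let $\mathcal Z(z,w)$ be the partition function with $F_x$ and $\bar F_x$ replaced by independent complex numbers $z_x$ and $w_x$. Rayudu, Misawa, Zhao and Takahashi [11] proved a Lee–Yang theorem for the attractive Hubbard model in a pair field. We need the following version with two fields. Its proof combines an indefinite-form argument, as in Refs. [11,12], with the lemma of Lieb and Sokal [13].

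**Lemma 3.** *$\mathcal Z(z,w)\ne0$ if $\mathrm{Im}\,z_x>0>\mathrm{Im}\,w_x$ for all $x$, or if all these signs are reversed.*

*Proof.* Gauge invariance gives $\mathcal Z(z,w)=\mathcal Z(cz,w/c)$ for $c\neq0$. So it suffices to treat $\mathrm{Re}\,z_x,\mathrm{Re}\,w_x>0$. Up to a constant, $H=H_1-\sum_x(gb_x^\dagger b_x+z_xb_x^\dagger+w_xb_x)$, where $H_1$ is the second quantization of $h=-A-\mu+g/2$. For $\delta=1/(JT)$ consider the multi-affine polynomial

$$
\mathcal P=\mathrm{Tr}\prod_{k=1}^J\Big[e^{-\delta H_1}\prod_x(1+z_{xk}b_x^\dagger)(1+w_{xk}b_x)\Big].
$$

In the Nambu variables $(c_\uparrow,c_\downarrow^\dagger)$ it is a positive multiple of

$$
\det\Big[1+\prod_k\begin{pmatrix}e^{-\delta h}&0\\0&e^{\delta h}\end{pmatrix}\begin{pmatrix}1&z_k\\0&1\end{pmatrix}\begin{pmatrix}1&0\\w_k&1\end{pmatrix}\Big].
$$

Let all variables lie in the open right half-plane. The first matrix preserves the form $(\alpha,\beta)\mapsto\mathrm{Re}\langle\alpha,\beta\rangle$. The product of the other two strictly increases it on every nonzero vector. The full product therefore has no eigenvalue $-1$, and $\mathcal P\ne0$.

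The operator $1+\delta g\,\partial_z\partial_w$, for one pair of variables, preserves this property. Indeed, by Hurwitz's theorem $\partial_w\mathcal P=\lim_{w\to\infty}\mathcal P/w$ is identically zero or has no zeros in the domain. In the second case, $\partial_w\mathcal P/\mathcal P$ has positive real part, and $\partial_z\partial_w\mathcal P/\partial_w\mathcal P$ is zero or has positive real part. Their product is never a negative number.

Apply this operator to every pair $(z_{xk},w_{xk})$, and then set $z_{xk}=\delta z_x$ and $w_{xk}=\delta w_x$. As $J\to\infty$, the Trotter formula gives $\mathcal Z$ up to a constant factor. Hurwitz's theorem finishes the proof. ∎

*Proof of Theorem 3.* Transposition in the occupation basis shows that $\mathcal Z(\Gamma+a,\Gamma+a')$ is symmetric in $a$ and $a'$. It is thus an entire function $\Psi(s,t)$ of $s=aa'$ and $t=a+a'$. Its order is at most $1/2$ in $s$ and at most $1$ in $t$. The physical point is $s=\lambda^2$, $t=2\lambda\cos\varphi$.

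Suppose that $\Psi(s,t)=0$ and $\mathrm{Im}\,t>0$. By Lemma 3, both $a$ and $a'$ lie in the closed upper half-plane. There is then a real $r$ for which

$$
(r-a)(r-a')=r^2-tr+s\quad\text{is real and nonpositive}.\tag{12}
$$

If $a$ or $a'$ is real, take $r$ equal to it. Otherwise the argument of the product runs from $-2\pi$ to $0$ as $r$ increases, and so passes through $-\pi$.

Fix $s>0$. Then (12) is impossible, so $\Psi(s,\cdot)$ has only real zeros $t_k$. They satisfy $|t_k|>2\sqrt s$, because physical partition functions are positive. Hadamard's factorization gives

$$
-\partial_t^2\ln\Psi=\sum_k(t-t_k)^{-2}.
$$

The mean $G(s,t)=\frac Tn\mathbb E\ln\Psi$ is even in $t$, by the symmetry of $\Gamma$. Since $(t-t_k)^{-2}+(t+t_k)^{-2}\ge2t_k^{-2}$ for $|t|\le2\sqrt s$, we obtain

$$
G(s,0)-G(s,t)\ge\tfrac12t^2D(s),\qquad D(s)=-\partial_t^2G(s,0).\tag{13}
$$

Next we show that $D$ is nonincreasing, which is an analogue of a property of hyperbolic polynomials [14]. For $\mathrm{Im}\,t>0$,

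$$
\psi(t):=\partial_s\ln\Psi(s,t)=\sum_k\frac1{s-s_k},
$$

where $s_k$ are the zeros of $\Psi(\cdot,t)$. By (12), $s-s_k=u_k-tr_k$ with $u_k>0$ and $r_k$ real. Hence $\mathrm{Im}[t\psi(t)]\ge0$. The function $t\psi(t)$ is also analytic and real near $t=0$. Its Nevanlinna representation shows that its third derivative at zero, which is $3\psi''(0)$, is nonnegative. This proves $D'\le0$.

It remains to bound $D$ at large $\lambda$. On the complex polydisc $|\tau|<\lambda/4\gamma$, $|\vartheta|<1/4$, put

$$
z_x=\tau\Gamma_x+i\lambda e^{i\vartheta},\qquad w_x=\tau\Gamma_x-i\lambda e^{-i\vartheta},\qquad
\mathcal E(\tau,\vartheta)=\frac Tn\ln\mathcal Z-\mathrm{av}\sqrt{zw}.
$$

Both $z_x/(i\lambda)$ and $w_x/(-i\lambda)$ lie within $0.6$ of $1$. So $\mathcal E$ is analytic by Lemma 3, and $\mathrm{Re}\sqrt{z_xw_x}>0$.

A similarity transformation $\exp\sum_x\alpha_x(n_{x\uparrow}+n_{x\downarrow})$, with $e^{2\alpha_x}=\sqrt{z_xw_x}/z_x$, replaces both fields by $\sqrt{z_xw_x}$. It multiplies each hopping amplitude by a number of modulus at most $2$. The inequality $|\mathrm{Tr}\,e^B|\le\mathrm{Tr}\,e^{(B+B^\dagger)/2}$ then gives $\mathrm{Re}\,\mathcal E\le CE_0$. Also $\mathcal E(0,0)\ge-CE_0$.

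The Borel–Carathéodory inequality, applied on complex lines through the origin, bounds $|\mathcal E|$ by $CE_0$ on the polydisc of half the size. By Cauchy's estimate, $|\partial_\vartheta^2\mathbb E\mathcal E(\tau,0)|\le CE_0$ for $|\tau|<\lambda/8\gamma$. This derivative is even in $\tau$, and it vanishes at $\tau=0$ by gauge invariance. For $\lambda>8\gamma$, Schwarz's lemma therefore bounds it by $CE_0\gamma^2/\lambda^2$ at $\tau=1$.

At $\tau=1$ we have $t=-2\lambda\sin\vartheta$ and $zw=\lambda^2+\Gamma^2+t\Gamma$. It follows that

$$
4\lambda^2D(\lambda^2)\ge\mathbb E\frac{\lambda^2\Gamma_0^2}{(\lambda^2+\Gamma_0^2)^{3/2}}-\frac{CE_0\gamma^2}{\lambda^2}\ge\frac{\Gamma_{\rm rms}^2}{2\lambda}\qquad(\lambda\ge\lambda_0).
$$

Monotonicity gives $D(\lambda^2)\ge\Gamma_{\rm rms}^2/[8\max(\lambda,\lambda_0)^3]$ for all $\lambda>0$. Inserting this in (13) proves (11). ∎

Theorem 3 yields spontaneous locking as soon as any long-range attraction is present. Add $-\frac\kappa n\sum_{x,y}b_x^\dagger b_y$ to (1), with arbitrary $\kappa>0$. Let $p=\lim p_L$; it exists, and is also the almost sure limiting pressure, by the same cutting argument as before. The approximating Hamiltonian theorem [15] states that the limiting pressure of the new model, with probe $a_0$, is

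$$
\max_{a\in\mathbb C}\big[p(a)-|a-a_0|^2/\kappa\big].
$$

By (11), every maximizer at $a_0=0$ is purely imaginary. The subgradients at $a_0=0$ form the convex hull of the corresponding values $2a/\kappa$. Hence every limit point of $\mathrm{av}\langle b_x\rangle$, as $L\to\infty$ and then $a_0\to0$, is purely imaginary. This holds for every $g\ge0$, temperature and disorder strength.

If the clean model has $p(a)-|a|^2/\kappa>p(0)$ for some $a$, the maximizers remain nonzero at weak disorder, because disorder changes $p$ by at most $\mathbb E|\Gamma_0|$. For $g=0$ this is the usual condition for order in the reduced BCS model.

To conclude, in BdG theory a symmetric random pair field locks the mean relative phase at exactly $\pm\pi/2$ at any strength, apart from the checkerboard and half-filled cases. For the exact Hamiltonian, these phases strictly maximize the pressure in every uniform probe, and an arbitrarily weak infinite-range attraction turns this preference into exact locking. Our results concern the lattice-regularized gas. The lower bound on $\Delta_\perp$ at strong disorder comes from rare regions and may be very small. For the purely local many-body model, $\kappa=0$, we have proved (11), but neither the existence of spontaneous order nor its exact locking.
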